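\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Persistent Algorithmic Collusion in Repeated Price Competition:\\ Independent $\eps$-Greedy Sellers Can Sustain the Monopoly Price Forever}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks whether bandit algorithms that rank prices by their average realized profit must reach competitive prices if they explore independently and never stop exploring. Mean-based algorithms are known to reach them. Simulations and results for the prisoner's dilemma suggest the same for $\eps$-greedy.

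We prove that this is false. In a Bertrand duopoly whose only rationalizable outcome is competitive, two $\eps$-greedy sellers can maintain collusion forever. They may explore at different constant rates and receive noisy payoffs, and they never observe each other. They discover the profitable undercut infinitely often. Each discovery starts a price war, and each war ends with a much longer return to the monopoly price. This happens with probability tending to one if the algorithms take over from a long period of monopoly pricing, and with positive probability from a cold start.

We also show that, under all-or-nothing demand, one mean-based seller restores the competitive price against any number of $\eps$-greedy, UCB, or Thompson sampling rivals. Thus the way an algorithm estimates profits can protect consumers where randomization and diversity of algorithms do not.
\end{abstract}

\section{Introduction}

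A seller who delegates pricing to software typically learns only the profit of the price that was posted. Multi-armed bandit algorithms are designed for this feedback. When several sellers use them in one market, regulators want to know whether prices will fall to the competitive level. Following \citet{BDO}, we use the term \emph{algorithmic collusion} for persistent supra-competitive prices produced by algorithms that were not designed to collude.

The answer is known for algorithms that estimate what each price \emph{would have} earned over the whole past. \citet{BDO} prove that such mean-based algorithms converge to rationalizable actions, and hence to competitive prices in Bertrand games. \citet{NZ} extend the elimination of dominated prices to a larger class. The textbook algorithms $\eps$-greedy, UCB, and Thompson sampling work differently. They average the profit of a price only over the rounds in which it was charged, and these theorems do not apply to them.

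For these sample-average algorithms, the literature offers a reassuring picture. UCB colludes when identical copies experiment in lockstep, but noise weakens the effect \citep{HMP}. Collusion is rare in simulations with $\eps$-greedy or with different algorithms \citep{BDO}. Persistent random exploration excludes it in the prisoner's dilemma \citep{DPS}. It is natural to conjecture that independent, never-ending exploration eventually restores competition. We show that it need not.

\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) is that independent $\eps$-greedy sellers can collude for all time. Consider, for example, unit demand, zero costs, and the prices $2,3,5,9,15$. Iterated dominance leaves only the price $2$, at which each seller earns $1$. Undercutting the monopoly price raises a seller's profit from $7.5$ to $9$. Nevertheless, for all small constant exploration rates, the sellers can alternate forever between price wars and much longer periods at the price $15$. Each seller's average profit then never drops below $4.85$, and it returns to nearly $7.5$ infinitely often.

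The theorem concerns the actual stochastic process over an infinite horizon. It allows arbitrary bounded payoff noise, exploration rates that differ by a factor of up to two, and a UCB bonus for either seller. It also survives small changes in payoffs, which covers slightly asymmetric costs and logit demand with close substitutes. To our knowledge, it is the first proof of everlasting collusion between bandit learners whose independent exploration does not vanish. In particular, the convergence theorem of \citet{BDO} has no counterpart for $\eps$-greedy, even up to an error that vanishes with $\eps$.

Our second result (Theorem~\ref{thm:one}) identifies a safeguard. Under all-or-nothing demand, a single mean-based seller suffices for convergence of the market price. Its rivals only need to give up prices that earn nothing.

\subsection{Organization of the Paper}

Section~\ref{sec:related} reviews related work, and Section~\ref{sec:model} describes the markets and algorithms. Section~\ref{sec:main} states the main theorem and explains the mechanism. Section~\ref{sec:one} treats markets with a mean-based seller, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app}.

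\section{Related Work}\label{sec:related}

\subsection{Online Optimization}

The $\eps$-greedy algorithm with sample averages is the first bandit algorithm in \citet{SB}, and UCB1 is due to \citet{ACF}. Mean-based algorithms were defined by \citet{BMSW} and include suitable versions of Exp3. The full-feedback $\eps$-greedy algorithm studied by \citet{DHLZ} is mean-based. The bandit algorithm studied here is not.

\subsection{Algorithmic Pricing and Collusion}

\citet{CCDP} observe punishment and forgiveness in simulations of Q-learners that remember past prices. For memoryless learners, proofs of lasting collusion have used deterministic symmetric play \citep{HMP,DPS} or exploration that dies out \citep{Lambin,DPS}. \citet{BFW} obtain high prices from a misspecified demand model. \citet{XCG} prove convergence of Thompson sampling under a condition on payoffs and report collusive simulations when it fails.

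The closest work concerns $\eps$-greedy Q-learning with a constant step size. \citet{BM} find cooperative steady states of its continuous-time approximation in the prisoner's dilemma. They attribute them to a coupling of the players' estimates. \citet{XZ} study the exact process in a class of Bertrand games that contains the example above. They describe joint ``rebounds'' to high prices, but prove that only the Nash equilibrium is stochastically stable. The idea that two sellers can return to a high price together, which we use, appears in both papers and in the aspiration dynamics of \citet{KMRV}. What is new here is that, with sample averages, the rebound recurs without fail: its failure probabilities are summable over all future wars.

\subsection{Learning in Games}

External regret bounds alone do not exclude high prices \citep{NZ,MLJR}, and a strategic rival can exploit a no-regret seller \citep{ACKRZ}. The positive results of \citet{BDO} and \citet{NZ} restrict every player. Theorem~\ref{thm:one} adapts their elimination argument to the case of one such player. The proof of Theorem~\ref{thm:main} uses fluid limits and Lyapunov functions in the manner of queueing theory \citep{Dai}. The fluid equations do not determine what happens when both sellers are indifferent between prices, so we analyze those moments at the level of single rounds.

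\section{Model}\label{sec:model}

\subsection{Basic Definitions and Notation}

Sellers choose prices simultaneously from a set $\mathcal A$ of $K$ prices in rounds $s=1,2,\dots$. Given the price profile, their rewards are drawn from a fixed bounded distribution, independently of everything else. The expected reward of seller $i$ is $u_i$, with its own price written first. Deterministic rewards are a special case. Except in Section~\ref{sec:one} there are two sellers, and $j$ denotes the rival of $i$.

\subsection{Bertrand Competition}

Under all-or-nothing demand, the sellers with the lowest price $a$ share the market profit $\pi(a)$ equally, and the others earn nothing. Suppose three prices $\ell<b<h$ have market profits in the ratio $5:9:15$. After normalization, their payoffs are
\[
u^\circ:\qquad
\begin{array}{c|ccc}
\text{own}\backslash\text{rival}&\ell&b&h\\\hline
\ell&0.5&1&1\\
b&0&0.9&1.8\\
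h&0&0&1.5
\end{array}
\]

\begin{definition}[$\eta$-Market]
A duopoly is an \emph{$\eta$-market} if, after rescaling rewards, it has prices $\ell,b,h$ such that for both sellers:
\begin{enumerate}
\item[(M1)] $|u_i-u^\circ|\le\eta$ on $\{\ell,b,h\}^2$;
\item[(M2)] $u_i(\ell,b)\le u_i(\ell,h)$;
\item[(M3)] every other price earns at most $0.9$ against each of $\ell,b,h$.
\end{enumerate}
\end{definition}

Condition (M2) holds whenever the goods are substitutes.

\begin{example}\label{ex}
The unit-demand game with prices $2,3,5,9,15$ is a $0$-market. Each price exceeds half of the next one, so the prices above $2$ are iteratively strictly dominated (see Appendix~\ref{app:one}). Extending the menu downward in the same way makes the Nash profit arbitrarily small.

For a continuous demand curve, one can take $h$ to be the monopoly price, and $b$ and $\ell$ to be lower prices with $3/5$ and $1/3$ of the monopoly profit. Logit demand with qualities above $15$, an outside option of value zero, and little differentiation approximates the unit-demand game. It therefore gives $\eta$-markets for every $\eta>0$.
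\end{example}

\subsection{Selected Algorithms}

Let $N_i(a)$ be the number of past rounds in which seller $i$ charged $a$, and let $m_i(a)$ be its average reward in those rounds. The \emph{score} of $a$ in round $s$ is
\[
I_i(a)=m_i(a)+c_i\sqrt{\log s/N_i(a)},\qquad c_i\ge0 .
\]
The \emph{greedy price} $g_i$ is a price of highest score. Ties and the scores of untried prices are handled arbitrarily. With probability $1-\eps_i$ the seller charges $g_i$. Otherwise it charges a uniformly random price. These draws are independent across sellers and rounds.

For $c_i=0$ this is $\eps$-greedy. For $c_i>0$ it is UCB1 with additional random exploration. We write $\eps=\max_i\eps_i$.

\section{Collusion of Sample-Average Algorithms}\label{sec:main}

\begin{definition}[Permanent Collusion]\label{def:collude}
The sellers in an $\eta$-market \emph{collude forever from round $T_0$} if there are rounds $T_0<T_1<T_2<\cdots$ such that, for all $k\ge 0$:
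\begin{enumerate}
\item[(i)] $T_{k+1}\ge 6KT_k/\eps$;
\item[(ii)] both greedy prices equal $h$ in every round of $[6T_k,T_{k+1})$;
\item[(iii)] each seller's average reward over rounds $1,\dots,s$ is at least $0.97$ for all $s\in[T_k,T_{k+1}]$;
\item[(iv)] in $[T_k,6T_k]$, each seller's greedy price is $b$ in at least $3T_k$ rounds and $\ell$ in at least $0.04\,T_k$ rounds.
\end{enumerate}
\end{definition}

By (i) and (ii), both sellers are greedy at $h$ in all but a fraction $\eps/K$ of each cycle. Part (iv) says that every cycle contains a real price war.

A \emph{handover at round $T_0$} means that before round $T_0$ both sellers use $h$ in place of the greedy price, while exploring and recording rewards as usual. It models algorithms that collect data under an existing monopoly price and are then switched on.

\begin{theorem}\label{thm:main}
There is $\eta>0$ such that for every $\eta$-market there is $\eps_0>0$ with the following property. Let $\eps_1,\eps_2\in(0,\eps_0]$ satisfy $\frac12\le\eps_1/\eps_2\le2$, and let $c_1,c_2\ge0$. Then for all sufficiently large $T_0$:
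\begin{enumerate}
\item[(a)] after a handover at round $T_0$, the sellers collude forever from round $T_0$ with probability at least $1-3/T_0$;
\item[(b)] without any handover, they do so with positive probability.
\end{enumerate}
\end{theorem}

We explain the mechanism with the prices $5,9,15$. Start with both sellers at $15$.

\begin{description}
\item[Deviation.] Exploration raises the estimate of the price $9$ until one seller adopts it.
\item[Retaliation.] The rival earns nothing at $15$. Its estimate decays until it switches to $5$.
\item[Retreat.] The deviator now earns nothing and alternates between $9$ and $15$. If this continued, its estimates would fall to a competitive level. But the rival's experiments with $9$ now pay well, and its estimate of $9$ rests on few observations. It moves up to $9$ while the deviator's estimates are still high.
\item[Rebound.] The deviator eventually cuts to $5$, and the rival follows. At this point both sellers value all three prices at slightly less than $5$, and both keep retrying $15$. Once they do so together, they earn $7.5$ and stay.
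\item[Recovery.] The war has used the price $9$ so heavily that exploration needs a factor of order $1/\eps$ in time to make it attractive again. Meanwhile the estimate of the price $5$ is repaired, so the next war starts from almost the same position.
\end{description}

The path looks like punishment followed by forgiveness. Yet neither seller observes the other's price or values future profits.

\section{Convergence with One Mean-Based Seller}\label{sec:one}

Now let there be $n\ge2$ sellers and all-or-nothing demand. The prices are $a^1<\dots<a^K$, with $\pi(a^k)>0$ and $\pi(a^{k-1})>\pi(a^k)/2$ for all $k\ge 2$.

Let $\bar u_s(a)$ be the average of $u_1(a,\cdot)$ against the rivals' prices in the first $s-1$ rounds. Seller $1$ is \emph{mean-based} if there is a sequence $\gamma_s\to0$ with the following property: whenever $\bar u_s(a')-\bar u_s(a)>\gamma_s$ for some $a'$, the probability of charging $a$, given the past prices, is at most $\gamma_s$.

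A seller \emph{drops unprofitable prices up to $\eps$} if, almost surely, every price whose total reward in the first $s$ rounds is $o(s)$ is charged in at most $\eps s+o(s)$ of those rounds.

\begin{theorem}\label{thm:one}
There is $\eps_0>0$, depending only on the game, with the following property. Suppose seller $1$ is mean-based and every other seller drops unprofitable prices up to $\eps_0$. Then the lowest price charged equals $a^1$ with probability tending to one, and almost surely in a fraction of rounds tending to one.

The condition on the other sellers holds for the algorithms of Section~\ref{sec:model} with $0<\eps_i\le\eps_0$, for UCB1, and for Gaussian Thompson sampling.
\end{theorem}

Thus, in the unit-demand game of Example~\ref{ex}, replacing one of the two sellers by a mean-based version of Exp3 ends the collusion. Giving it a different exploration rate or a UCB bonus, within the range of Theorem~\ref{thm:main}, does not.

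\section{Conclusions}\label{sec:concl}

Independent and permanent exploration does not guarantee competitive prices. Sample-average learners can find a profitable deviation again and again, fight a price war each time, and always return to the monopoly price. Under all-or-nothing demand, one seller that evaluates prices against the whole past is enough to prevent this.

Theorem~\ref{thm:main} has limits. It requires a particular spacing of the three relevant prices, and we have not estimated $\eta$, $\eps_0$, or the probability in part (b). It therefore does not contradict the competitive outcomes that \citet{BDO} observe in simulations on grids of $21$ prices. Whether permanent collusion occurs on fine grids, with decaying exploration rates, or with Thompson sampling remains open.

\appendix
\section{Proofs}\label{app}

\subsection{Proof Sketch}

We define a set of \emph{ready} states, in which a price war is about to start, and show that the process returns to this set. On the time scale of the current round number, the statistics follow deterministic equations. These leave the outcome open at three moments, when both sellers may be indifferent between prices.
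\begin{description}
\item[Step 1.] We resolve these moments (Lemmas~\ref{lem:under} and~\ref{lem:rebound}).
\item[Step 2.] We solve the equations through one cycle and check that it ends in a ready state (Proposition~\ref{prop:path}).
\item[Step 3.] We sum the failure probabilities over all cycles.
\end{description}

\subsection{Notation and Formal Setting}

Put $e_i=\eps_i/K$. If the rival's greedy price is $g$, the expected reward of $a$ is
\[
\hat u_i(a,g)=(1-\eps_j)u_i(a,g)+e_j\textstyle\sum_{a'}u_i(a,a').
\]
Fix a large round $T$ and measure time by $t=s/T$. We call $n_i(a)=N_i(a)/T$ the \emph{weight} of $a$ and $m_i(a)$ its \emph{mean}. We also put $r_i(a)=n_i(a)m_i(a)$ and $y_i(a)=T\,I_i(a)$.

\begin{definition}[Ready State]
The state in round $T$ is \emph{ready} if $I_i(b)\ge I_i(h)$ for at least one seller, and for both sellers:
\begin{enumerate}
\item[(R1)] $n_i(h)\ge1-\sqrt\eps$ and $|m_i(h)-1.5|\le2\eta$;
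\item[(R2)] $n_i(a)\ge(1-\eta)e_i$ for all $a$, and $m_i(a)\le0.95$ for $a\notin\{\ell,b,h\}$;
\item[(R3)] $n_i(\ell)\le1.1e_i$, $\ m_i(\ell)\le1+2\eta$, and $d_i:=n_i(\ell)(1-m_i(\ell))/e_i\le0.001$;
\item[(R4)] $m_i(b)\ge1.2$ and $Z_i:=n_i(b)(m_i(b)-0.9)/e_i\le1.05$.
\end{enumerate}
\end{definition}

We start from a ready state and consider $1\le t\le8/\min_ie_i$. The exploration rates are fixed while $T\to\infty$. By (R2), the bonuses vanish uniformly and the increments of $y_i(a)$ are bounded. Given the past and the greedy profile $g$,
\begin{equation}\label{eq:drift}
\E\,\Delta y_i(a)=p_i(a\mid g)\,\frac{\hat u_i(a,g_j)-m_i(a)}{n_i(a)}+o(1),
\qquad p_i(a\mid g)=e_i+(1-\eps_i)\mathbf 1\{g_i=a\}.
\end{equation}

An event is \emph{overwhelming} if it fails with probability at most $\exp(-T^{c})$ for some $c>0$ and all large $T$, uniformly over ready states. By Azuma's inequality, the following event is overwhelming for any martingale with bounded increments:
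\begin{equation}\label{eq:azuma}
\text{over every stretch of } s\ge T^{1/4}\text{ rounds, the martingale changes by at most } s^{2/3}.
\end{equation}
We apply this to the martingale parts of the counts, the reward sums, and the $y_i(a)$. Countably many further overwhelming events are named in Step 1.

Take sample paths with $T\to\infty$ that eventually lie in each of these events. By the Arzel\`a--Ascoli theorem, the weights, revenues $r_i(a)$, and scaled counts of greedy profiles converge uniformly along a subsequence. We call the result a \emph{limit path}. It is Lipschitz. For almost every $t$ there is a distribution $f$ of greedy profiles such that
\begin{equation}\label{eq:fluid}
\dot n_i(a)=\sum_gf(g)\,p_i(a\mid g),\qquad
\dot r_i(a)=\sum_gf(g)\,p_i(a\mid g)\,\hat u_i(a,g_j).
\end{equation}
The marginal $f_i$ is supported on the prices of highest mean. We do not assume that $f$ is a product distribution.

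For limit paths, $X\approx Y$ means that $|X-Y|$ can be made as small as desired, uniformly over paths, by choosing first $\eta$ and then $\eps_0$ small. The choice of $\eta$ does not depend on the market. The letter $C$ denotes constants that may depend on the market and the exploration rates, but not on $T$ or on the parameters $G,k,r$ below.

\subsection{Step 1: Resolving Indifference}

Fix a price profile, an integer $k$, and a rule that marks some rounds as \emph{chances} on the basis of the past. A chance \emph{succeeds} if the following three conditions hold.
\begin{enumerate}
\item The fixed profile is charged in the next $k$ rounds.
\item Each seller's total reward in these rounds is within $k^{2/3}$ of its expectation.
\item For every $s$, the martingale part of each $y_i(a)$ changes by at most $k^{2/3}+s^{2/3}$ over the following $s$ rounds.
\end{enumerate}

\begin{lemma}\label{lem:trials}
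For large $k$, the following event is overwhelming: among any $T^{1/2}$ consecutive chances, at least one succeeds.
\end{lemma}

\begin{proof}
By \eqref{eq:azuma}, it suffices to require the third condition for $s\le T^{1/4}$. Azuma's inequality and a union bound then give a conditional success probability of at least $(e_1e_2)^k/2$ for large $k$. Among $T^{1/2}$ consecutive chances, select $T^{1/4}/3$ that are at least $2T^{1/4}$ rounds apart. Each selected trial is decided before the next begins. A union bound over starting rounds completes the proof.
\end{proof}

The next lemma says that a seller who repeatedly tries the undercut $b$ cannot remain indifferent about it.

\begin{lemma}[Undercutting]\label{lem:under}
Suppose a limit path satisfies one of the following throughout an interval $J$.
\begin{enumerate}
\item[(I)] For both sellers, $n_i(h)\approx1$, $m_i(h)\approx1.5$, $n_i(b)\approx0$, $m_i(b)\ge1.1$, and all prices other than $b,h$ have means below $m_i(h)$. Moreover $\max_i\,(m_i(b)-m_i(h))=0$.
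\item[(II)] $1.46\le m_1(b)=m_1(h)\le1.49$, $n_1(b)\le0.62$, $n_1(h)\ge1$, $m_2(b)=m_2(\ell)\approx1$, and $n_2(b)\approx0$. All other means of each seller are strictly lower.
\end{enumerate}
Call both sellers \emph{candidates} in case (I), and only seller $2$ in case (II). Then $f_i(b)=0$ almost everywhere on $J$ for every candidate $i$.
\end{lemma}

\begin{proof}
Suppose not. Then some candidate is greedy at $b$ in a fraction $\rho>0$ of the rounds of a compact interval $J'$ in the interior of $J$. Put $\lambda_j=y_j(b)-y_j(h)$. Call a round a chance for $i$ if $i$ is greedy at $b$ and $\lambda_j\le G$.

\emph{Chances are frequent.} Let $V=\min(\lambda_1,\lambda_2)$ in case (I) and $V=\lambda_1$ in case (II). If $V>0$, each seller entering the definition of $V$ is greedy at $b$, and its rival is greedy at $b$ or $\ell$. Then \eqref{eq:drift} gives $\E\,\Delta V\le-\frac12$.

Let $\varphi$ vanish for $x\le0$ and have derivative $\min(x/G,1)$ for $x>0$. Then
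\[
\E\,\Delta\varphi(V)\le-\tfrac12\mathbf 1\{V>G\}+C/G .
\]
At the start of $J'$ we have $\varphi(V)=o(T)$. Summing and applying \eqref{eq:azuma} to the martingale part of $\varphi(V)$ shows that $V>G$ in a fraction at most $2C/G+o(1)$ of $J'$. Every round with $V\le G$ in which a candidate is greedy at $b$ is a chance for some candidate. For large $G$, chances therefore fill a fraction at least $\rho/2$ of $J'$. By Lemma~\ref{lem:trials}, one of them succeeds, for the profile in which the candidate $i$ charges $b$ and $j$ charges $h$.

\emph{A success ends the indifference.} Let $a^*=h$ in case (I) and $a^*=\ell$ in case (II). Let $\nu$ be the value of $n_i(b)$ at the chance, and put
\[
\mu=\nu\,\bigl(y_i(b)-y_i(a^*)\bigr),\qquad W=\mu-0.15\,\lambda_j .
\]
For small $\kappa>0$, all weights and means stay arbitrarily close to their current values for $\kappa T$ rounds. During this time $i$ is greedy at $b$ as long as $\mu>0$, and \eqref{eq:drift} gives:
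\begin{center}
\begin{tabular}{lll}
$j$ greedy at $h$: & $\E\,\Delta\mu\approx1.8-m_i(b)$, & $\E\,\Delta\lambda_j\le1.51$;\\
$j$ greedy at $b$: & $\E\,\Delta\mu\approx0.9-m_i(b)$, & $\E\,\Delta\lambda_j\le-0.55/n_j(b)$.
\end{tabular}
\end{center}
Here $m_i(b)\approx1.5$ and $n_j(b)\approx0$ in case (I), while $m_i(b)\approx1$ and $n_j(b)\le0.62$ in case (II). So $\E\,\Delta W\ge0.03$ in both rows, and $\E\,\Delta\mu\ge0.29$ in the first.

At the chance, $\mu\ge0$ and $W\ge-0.15G$. The $k$ prescribed rounds obey the bounds of the first row. Consider the round $s$ steps after them, and suppose $\mu$ has been positive since they ended. Go back to the last of these rounds with $\lambda_j\ge0$, at which $\mu\ge W$, or to the end of the prescribed rounds if there is none. From there on, $j$ is greedy at $h$ in all rounds but one. Hence
\[
\mu\ \ge\ 0.03(k+s)-0.15G-C(k^{2/3}+s^{2/3})\ \ge\ 0.01(k+s)
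\]
if $k$ is large. By induction this holds for $\kappa T$ rounds. So the limit path has $m_i(b)>m_i(a^*)$ somewhere in $J$, a contradiction.
\end{proof}

\begin{lemma}[Rebound]\label{lem:rebound}
Suppose that at some time $t_6$, for each seller, the prices $\ell,b,h$ have means $\approx L_i=1-x_i$ with $x_i\in[0.003,0.021]$ and weights in $[0.04,6]$, and all other means are at most $0.96$. Put $\nu_i=n_i(\ell)$ and $\omega_i=n_i(b)+n_i(h)$, and assume
\begin{equation}\label{eq:noescape}
x_j\,\omega_i/\nu_i\le0.6\qquad\text{for }\{i,j\}=\{1,2\}.
\end{equation}
Then at a time $\approx t_6$, the price $h$ has the strictly highest mean for both sellers.
\end{lemma}

\begin{proof}
Freeze all weights at their values at $t_6$, and work on $[t_6,t_6+\delta]$ for a small constant $\delta$. Up to an error that is small with $\delta,\eta,\eps$, the score $y_i(g_i)$ has drift $(u^\circ(g_i,g_j)-L_i)/n_i(g_i)$, and the other two scores have drift zero.

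Call a round a chance if, for both sellers, $y_i(h)$ is within $G$ of the highest score. Suppose a chance succeeds for the profile $(h,h)$, with $k$ large compared to $G$. While both sellers charge $h$ or are greedy at it, each $y_i(h)$ gains on the other scores at rate at least $0.05$. So $h$ takes the lead for both sellers, and the lead grows linearly. By Lemma~\ref{lem:trials}, it remains to rule out that there are only $o(T)$ chances.

\emph{A Lyapunov function.} Let $z_i$ be the smallest of $y_i(\ell),y_i(b),y_i(h)$, and let $\sigma_i$ be the largest minus the smallest. Put $Y_i=n_i(b)y_i(b)+n_i(h)y_i(h)$ and $w_i=0.8\,\nu_i/x_i$. Define
\[
\Psi_i=\bigl(Y_i-\omega_iy_i(\ell)\bigr)+\bigl(Y_j-\omega_jz_j\bigr)+w_j\bigl(y_j(\ell)-z_j\bigr),
\qquad \Psi=\max(\Psi_1,\Psi_2).
\]
In terms of $X_i=y_i(\ell)-z_i\ge0$ and $P_i=Y_i-\omega_iz_i\ge0$, we have $\Psi_i=P_1+P_2-\omega_iX_i+w_jX_j$. By \eqref{eq:noescape}, $w_1w_2>\omega_1\omega_2$, so $\Psi\ge0$.

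With $z_j$ held fixed, the drift of $\Psi_i$ is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
greedy prices & drift of $\Psi_i$\\\midrule
both at $\ell$ & $\omega_i(L_i-\frac12)/\nu_i-0.8(L_j-\frac12)/x_j$\\
only $j$ at $\ell$ & $0.8-L_i$\\
only $i$ at $\ell$ & $-\omega_ix_i/\nu_i-L_j$\\
neither at $\ell$, not both at $h$ & $1.8-L_1-L_2$\\\bottomrule
\end{tabular}
\end{center}
Each entry is at most $-0.15$. For the first, use \eqref{eq:noescape} and $0.6\cdot0.5<0.8\cdot0.479$. An increase of $z_j$ only lowers $\Psi_i$.

\emph{Blocks without a chance.} Divide the rounds into blocks of length $r$. Call a block \emph{calm} if the martingale parts of the scores move by at most $\iota r$ within it. For any $\iota>0$ and large $r$, it is an overwhelming event that a fraction at most $\iota$ of any $T^{1/2}$ consecutive blocks is not calm.

Consider a calm block without a chance. The greedy profile is never $(h,h)$ in it, and $\sigma_1+\sigma_2>G$. Let $C$ bound the one-round change of a score. Up to a negligible multiple of $r$, the minimum $z_j$ does not fall in either of two cases.
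\begin{enumerate}
\item[($\alpha$)] $\sigma_j>2Cr$ at the start. Then a price that is greedy during the block stays above the initial minimum, and the other scores hardly move.
\item[($\beta$)] Seller $i$ is never greedy at $\ell$ in the block. Then $\ell$ pays seller $j$ more than $L_j$, so $y_j(\ell)$ does not fall. Another score falls only while it is greedy, and so not below $y_j(\ell)$.
\end{enumerate}
In either case $\Psi_i$ falls by at least $0.1r$ over the block. If this applies to both sellers, $\Psi$ falls by $0.1r$.

Otherwise, say neither case applies to $z_1$. Then $\sigma_1\le2Cr$, and seller $2$ is greedy at $\ell$ in some round. If $G$ is large compared to $r$, both $\sigma_2$ and $X_2$ are large. So ($\alpha$) applies to $z_2$, and $\Psi_1$ falls. Moreover
\[
\Psi_1-\Psi_2=(w_2+\omega_2)X_2-(w_1+\omega_1)X_1>0
\]
throughout the block, so $\Psi=\Psi_1$ falls by $0.1r$ again.

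Any block increases $\Psi$ by at most $Cr$. If there were only $o(T)$ chances, then for small $\iota$ the function $\Psi$ would fall by at least $0.05\,\delta T$ over the interval. This is impossible, because $\Psi\ge0$ and initially $\Psi/T\approx0$. Since $\delta$ can be arbitrarily small, the lemma follows.
\end{proof}

\subsection{Step 2: One Cycle}

\begin{proposition}\label{prop:path}
On every limit path there is a time $t'$ with $\max_ie_it'>6$ and $\max_i e_it'<8$ such that:
\begin{enumerate}
\item[(a)] $h$ has the strictly highest mean for both sellers on $[6,t')$, and at $t'$ some $m_i(b)$ crosses $m_i(h)$ transversally;
\item[(b)] the state at $t'$, rescaled by $t'$, satisfies (R1)--(R4) strictly;
\item[(c)] each seller's average reward exceeds $0.97$ on $[1,t']$;
\item[(d)] before time $6$, each seller is greedy at $b$ for a time greater than $3$, and at $\ell$ for a time greater than $0.04$.
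\end{enumerate}
\end{proposition}

\begin{proof}
We use three consequences of \eqref{eq:fluid}.
\begin{itemize}
\item A price that is not greedy gains weight at rate $e_i$ and earns the $f_j$-average of $\hat u_i$. If its weight is bounded below by a constant, its mean changes by $\approx0$ in bounded time.
\item While the rival's greedy price is a fixed $g$, the quantity $n_i(a)\,(m_i(a)-\hat u_i(a,g))$ is conserved.
\item Suppose the prices of highest mean have weights bounded below and pay less than that mean by a margin. Then they remain tied while the mean falls, because a price that dropped behind would stop being greedy and be caught up. We say that the seller \emph{slides}.
\end{itemize}
Prices outside $\{\ell,b,h\}$ keep means at most $0.95$ by (M3). The highest mean will always exceed $0.97$, so they are never greedy.

The displayed equations below define nominal quantities, with $d_i\in[0,0.001]$ and $Z_2\le1.05$. The corresponding quantities of the path are $\approx$ to them. Table~\ref{tab} bounds the nominal quantities. Each bound follows from the earlier ones by substituting endpoints, except for $x_1$ and $x_2$, which we check explicitly.

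\begin{table}[h]\centering
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
$x_0$&$[0,\,0.00067]$&$\tau$&$[1.0134,\,1.0232]$&$B$&$[3.82,\,4.04]$\\
$t_1$&$[1.5,\,1.5011]$&$A$&$[0.3474,\,0.3536]$&$x_2$&$[0.003,\,0.021]$\\
$Q$&$[0,\,0.0071]$&$x_1$&$[0.0108,\,0.0128]$&$q$&$[0,\,0.00302]$\\
$t_2$&$[1.6,\,1.6014]$&$n_1(h)$&$[1.5163,\,1.5195]$&$\nu_1$&$[0.049,\,0.28]$\\
$t_2-t_1$&$[0.1,\,0.1003]$&$n_1(b)$&$[3.894,\,4.056]$&$\nu_2$&$[0.1216,\,0.144]$\\
$t_3-t_2$&$[0.0216,\,0.0371]$&$t_4$&$[5.41,\,5.58]$&$n_2(b)$&$[3.83,\,4.13]$\\
$\alpha_2$&$[0.1216,\,0.1374]$&$\alpha_1$&$[0.049,\,0.078]$&$\Theta_i$&$[6.4,\,7.2]$\\\bottomrule
\end{tabular}
\caption{Bounds along one cycle, to be read column by column. Weights are those at the end of the war.}\label{tab}
\end{table}

\emph{Phase 0: one seller deviates.} Let $D_i=n_i(b)(m_i(b)-m_i(h))$. Initially $\max_iD_i\ge0$ and $D_i\le1.05e_i$. While both $D_i$ are positive, both sellers are greedy at $b$ and each $D_i$ falls at rate $\approx0.6$. So $\min_iD_i\le0$ from a time $\approx1$ on, and the $Z_i$ have changed by $\approx0$.

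When neither seller is greedy at $b$, exploration increases both $D_i$, since $1.8>1.5$. Hence $\max_iD_i$ stays nonnegative, and by Lemma~\ref{lem:under}(I) it cannot vanish on an interval. So one seller, whom we call seller $1$, has $D_1>0$ at once.

\emph{Phase 1: seller 2 loses its customers.} Seller $1$ is greedy at $b$. Then $D_2\le0$, and the quantity $Z_2$ is conserved up to $\approx0$. Thus $n_2(b)$ remains of order $e_2$. Differentiating on $\{D_2=0\}$ shows that $f_2(b)$ is also of order $e_2$. So seller $1$ earns $\approx1.8$ and stays at $b$, while $m_2(h)\approx1.5/t$.

The price $\ell$ pays seller $2$ about $1$, so its deficit $d_2$ is conserved, and its weight is at least about $e_2t$. The phase ends when $m_2(h)$ reaches $m_2(\ell)$, at
\[
t_1=1.5/(1-x_0),\qquad 0\le x_0\le0.001/1.5 .
\]
Exploration alone would leave $m_2(b)$ above $1.09$ at $t_1$, by (R4). So $m_2(h)$ meets $m_2(b)$ earlier. They then stay tied: at a common value $m$, exploration lowers $m_2(b)$ at rate at most about $(m-0.9)/t$, while $m_2(h)$ falls at rate $\approx m/t$. At $t_1$ the deficit $n_2(b)(1-m_2(b))/e_2$ of the price $b$ is therefore
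\[
Q=Z_2\,x_0/(0.1-x_0).
\]

\emph{Phase 2: seller 2 retaliates.} Now $b$ and $h$ pay seller $2$ less than its highest mean, and $\ell$ pays $\approx1$. So $\ell$ stays on top, the other two prices receive negligible further greedy play, and $m_2(\ell)$ becomes $\approx1$. The deficit of $b$ grows at rate $0.1$. Seller $1$ earns $\approx0$ until $m_1(b)$ has fallen to $m_1(h)\approx1.5$, at
\[
t_2=1+1.2\,(t_1-1).
\]

\emph{Phase 3: seller 1 slides.} Both $b$ and $h$ pay seller $1$ nothing. Their weights grow in proportion, so $f_1(h)\approx1/t_2$. Seller $2$'s experiments with $b$ now earn $\approx0.9+0.9/t_2$. The deficit of $b$ is used up, and $m_2(b)$ reaches $m_2(\ell)$, at
\[
t_3=t_2+\frac{Q+0.1\,(t_2-t_1)}{0.9/t_2-0.1}.
\]

We must check that $m_2(h)<m_2(\ell)$ throughout this phase. In the second half of Phase 2, exploration lowers $m_2(h)$ by at least $0.03e_2$. It does not rise in Phase 3, since $1.5/t_2<0.94$. On the other hand, $r_2(\ell)-\hat u_2(\ell,b)n_2(\ell)$ is at most $5\eta e_2$ initially by (R3), is constant until $t_2$, and is nondecreasing in Phase 3 by (M2). From the middle of Phase 2 on, $n_2(\ell)\ge0.04$. So $m_2(\ell)$ falls by at most $125\eta e_2$, and the claim follows.

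Seller $2$ has spent the time $\alpha_2=t_3-t_1$ at $\ell$. With $\tau=t_3/t_2$, seller $1$ has weights $\tau$ on $h$ and $\tau(t_2-1)$ on $b$, and both means equal $1.5/\tau$.

\emph{Phase 4: seller 2 retreats.} Whenever $f_2(b)=0$, the mean $m_2(b)$ continues to gain on $m_2(\ell)$. By Lemma~\ref{lem:under}(II), the two cannot stay equal, so $b$ takes the lead at once.

Seller $1$ now slides against $b$. Put $A=(t_2-1)(1.5-0.9\tau)$. When its highest mean is $1-x$, conservation gives $n_1(h)=1.5/(1-x)$ and $n_1(b)=A/(0.1-x)$, and the time is their sum. Its price $\ell$ has deficit $d_1+\alpha_2/2$ and weight $e_1(p+t)$, for some $p\in[0,0.1]$. The slide reaches $m_1(\ell)$ at the value $1-x_1$ and time $t_4$ given by
\[
x_1\,(p+t_4)=d_1+\frac{\alpha_2}{2},\qquad t_4=\frac{1.5}{1-x_1}+\frac{A}{0.1-x_1}.
\]
The left side of the first equation increases in $x_1$. It is below $0.0603$ at $x_1=0.0108$ and above $0.0704$ at $x_1=0.0128$. The right side lies in $[0.0608,0.0697]$. This gives the bound on $x_1$.

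Seller $2$ stays at $b$ throughout. Indeed, its surplus $r_2(b)-n_2(b)$ grows at rate $\approx0.8f_1(h)-0.1f_1(b)$. This rate is positive at first and decreases in time, because $f_1(b)/f_1(h)$ increases as the mean falls. At $t_4$ the surplus is still positive, namely
\[
\alpha_1=0.8\Bigl(\frac{1.5}{1-x_1}-\tau\Bigr)-0.1\Bigl(\frac{A}{0.1-x_1}-\tau(t_2-1)\Bigr).
\]

\emph{Phase 5: seller 1 cuts to $\ell$.} This price pays $\approx1>1-x_1$, so seller $1$ adopts it. Seller $2$ earns nothing, and $m_2(b)$ returns to $m_2(\ell)\approx1$ at $t_5=t_4+\alpha_1$. Its weight on $b$ is then $B=t_5-t_3$.

\emph{Phase 6: seller 2 slides against $\ell$.} When its highest mean is $1-x$, its weights on $\ell$, $b$, $h$ are
\[
\frac{\alpha_2}{1-2x},\qquad\frac{B}{1-x},\qquad\max\Bigl(t_1,\frac{1.5}{1-x}\Bigr).
\]
The sellers have then been tied at $\ell$ for a time $2q(x)$, where $q(x)=\alpha_2x/(1-2x)$. So $m_1(\ell)=1-q(x)/\nu(x)$, where
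\[
\nu(x)=\alpha_1+2q(x)+\frac{Bx}{1-x}+\Bigl(\frac{1.5}{1-x}-t_1\Bigr)^{+}
\]
is seller $1$'s weight on $\ell$. The phase ends when $m_1(\ell)$ falls to $1-x_1$, at a value $x=x_2$ with $q(x_2)=x_1\nu(x_2)$.

For $x\le0.003$ we have $q(x)<0.00042$ and $x_1\nu(x)>0.00052$. At $x=0.021$ we have $(1-2x_1)q(x)>0.00259$ and $x_1(\nu(x)-2q(x))<0.00253$. So $x_2\in[0.003,0.021]$. In particular $x_2>x_0$, and $h$ has joined the slide.

Write $q=q(x_2)$, $\nu_1=\nu(x_2)$, and $\nu_2=\alpha_2/(1-2x_2)$. At the time $t_6=t_4+\nu_1\le5.86$, all three means of seller $i$ are $\approx1-x_i$. Also $x_1\nu_1=x_2\nu_2=q$, $\omega_1=t_4\le5.58$, and $\omega_2\le5.54/0.979<5.66$. Hence both quantities in \eqref{eq:noescape} are at most
\[
0.0128\cdot5.66/0.1216<0.6 .
\]
By Lemma~\ref{lem:rebound}, $h$ takes the lead for both sellers at a time $\approx t_6$.

\emph{Phase 7: recovery.} Each $m_i(h)$ now rises to $\approx1.5$ on a time scale independent of $\eps$. The other means move only through exploration, on the time scale $1/e_i$. The mean of $\ell$ stays below $1+2\eta$. The mean of $b$ moves toward $1.8$ and crosses $m_i(h)$ transversally when
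\[
e_it\approx\Theta_i:=n_i(b)\,(0.5+x_i)/0.3 ,
\]
where $n_i(b)$ is the weight at the end of the war. Let $t'$ be the first crossing. Then $\max_ie_it'/\Theta_i\approx1$, so $6<\max_ie_it'<8$. The rates differ by a factor of at most two, so nominally $e_it'\ge3.2$ for both sellers.

After rescaling by $t'$, and up to $\approx0$, the new state satisfies
\begin{gather*}
\frac{n_i(\ell)}{e_i}\le1+\frac{0.28}{3.2}<1.09,\qquad
d_i\le\frac{0.00302}{3.2}<0.00095,\\
Z_i\le0.9+\frac{4.13\cdot0.1}{3.2}<1.03,\qquad
m_i(b)\ge\frac{4.13\cdot0.979+3.2\cdot1.8}{4.13+3.2}>1.33 .
\end{gather*}
This gives (R3) and (R4). The prices other than $h$ have total weight at most $6+\eps t'\le2\eps t'$, which gives (R1). Exploration and (M3) give (R2). So (a) and (b) hold.

Throughout the cycle, every price with a non-negligible share of the weight has mean at least $0.979$, up to $\approx0$. This gives (c). Part (d) follows from the weights in Table~\ref{tab}.
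\end{proof}

\subsection{Step 3: High-Probability Induction}

\begin{proposition}\label{prop:cycle}
For all large $T$, the following holds with probability at least $1-1/T$ after any history that is ready in round $T$. Let $T'$ be the first round from $6T$ on in which $I_i(b)\ge I_i(h)$ for some seller. Then the state in round $T'$ is ready, and (i)--(iv) of Definition~\ref{def:collude} hold with $T_k=T$ and $T_{k+1}=T'$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $T\to\infty$ of ready histories for which the claim fails with probability more than $1/T$. Each overwhelming event fails with probability $o(1/T)$. By a diagonal argument, we can choose failing sample paths that eventually lie in every one of our countably many overwhelming events. A subsequence converges uniformly to a limit path.

Proposition~\ref{prop:path}(a) gives $T'/T\to t'>6K/\eps$. All inequalities in that proposition are strict. Hence the chosen paths satisfy the claim for large $T$, a contradiction.
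\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a handover, each price other than $h$ has weight close to $e_i$, and each price $a$ has mean close to $\hat u_i(a,h)$. Thus $d_i\approx0$, $Z_i\approx0.9$, and $m_i(b)\approx1.8>m_i(h)$. By Azuma's inequality, the state in round $T_0$ is ready with probability at least $1-1/T_0$ for large $T_0$.

Apply Proposition~\ref{prop:cycle} at the successive stopping times $T_0,T_1,\dots$. As long as no cycle has failed, $T_k\ge2^kT_0$. The probability that some cycle fails is therefore at most $\sum_k2^{-k}/T_0=2/T_0$. This proves (a).

Without a handover, every price profile has conditional probability at least $e_1e_2$ in every round. Rewards have the same law given the prices. So the state in round $T_0$ is still ready with positive probability, and the same induction proves (b).
\end{proof}

\subsection{Convergence with One Mean-Based Seller}\label{app:one}

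\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $k\ge2$, and suppose all rivals charge at most $a^k$. If they all charge $a^k$, then $a^k$ earns $\pi(a^k)/n$ and $a^{k-1}$ earns the larger amount $\pi(a^{k-1})$. Otherwise $a^k$ earns nothing. The price $a^1$ always earns at least $\pi(a^1)/n$. So a mixture of $a^{k-1}$ and $a^1$, with a small weight on $a^1$, beats $a^k$ by a margin $\delta>0$. We may take $\delta$ independent of $k$.

We show by downward induction on $k$ that, almost surely, seller $1$ charges prices above $a^k$ with frequency tending to zero, and each rival charges each such price with upper frequency at most $\eps_0$. For $k=K$ there is nothing to prove.

Assume the claim for some $k\ge2$. Then all rivals charge at most $a^k$ outside a set of rounds of upper frequency at most $nK\eps_0$. For small $\eps_0$ it follows that eventually
\[
\max\{\bar u_s(a^{k-1}),\bar u_s(a^1)\}\ge\bar u_s(a^k)+\delta/2 .
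\]
So seller $1$ charges $a^k$ with conditional probability at most $\gamma_s$. By the strong law for martingales, it does so with frequency tending to zero. A rival's price $a^k$ sells only when seller $1$ charges at least $a^k$. Its total reward is therefore $o(s)$, and its upper frequency is at most $\eps_0$. This completes the induction. Seller $1$ thus charges $a^1$ with probability and frequency tending to one.

It remains to verify the condition for the listed algorithms. Put $v=\pi(a^1)/(2n)$. If $a^1$ is charged infinitely often, its mean eventually exceeds $v$. This is the case when $\eps_i>0$. Under UCB1 it is the case too, since otherwise the score of $a^1$ would tend to infinity. Under Gaussian Thompson sampling every price is charged infinitely often, because a posterior that is no longer updated has full support while the other samples are tight.

Now let $a$ have total reward $o(s)$, and fix $\kappa>0$. In rounds with $N_i(a)\ge\kappa s$, the score of $a$ tends to zero, and so does its posterior sample in probability. Apart from exploration, $a$ is therefore chosen in such rounds with probability tending to zero. Hence $N_i(a)\le(\kappa+\eps_0)s+o(s)$ for every $\kappa>0$.
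\end{proof}

\end{document}
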